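\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dur}{\mathsf{t}}
\newcommand{\negl}{\mathfrak{n}}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\title[Speed of long range cookie random walks]{A sharp criterion for positive speed of long range cookie random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

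\begin{document}

\begin{abstract}
We consider excited random walks on $\Z$ whose cookies have non-negative drift and may produce unbounded jumps in both directions. Davis and Peterson conjectured that such a walk has a speed, which is positive exactly when the expected total drift $\delta$ exceeds $2$. We prove that the speed always exists, and that the criterion holds whenever the backward jumps have a finite second moment. No lower moment suffices, so the conjecture is false in its original generality. We also obtain a central limit theorem for $\delta>4$.
\end{abstract}
\maketitle

\section{Introduction}
In a cookie (or excited) random walk, every vertex carries a finite stack of cookies. At each visit the walker eats the top cookie, which determines the law of its next jump. From a vertex with no cookies left it makes a centred jump. The long-time behaviour on $\Z$ is governed by the expected total drift $\delta$ stored in one stack.

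The model goes back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z}, and is well understood for nearest-neighbour jumps. With cookies of non-negative drift, the walk is transient if and only if $\delta>1$ \cite{Z}. Following work of Mountford, Pimentel and Valle \cite{MPV}, Basdevant and Singh \cite{BS1} showed that the speed is positive if and only if $\delta>2$. Kosygina and Zerner \cite{KZ} proved a central limit theorem for $\delta>4$, and the limit laws for $1<\delta\le4$ were found in \cite{BS2,KM}. The results of \cite{BS1,BS2,KM,KZ} rely on a branching process formed by the edge crossings of the walk.

Davis and Peterson \cite{DP} allowed the cookies to produce arbitrary integrable jumps. They proved that the threshold for transience remains $\delta=1$, and conjectured that the speed exists and is positive if and only if $\delta>2$ (Conjecture 1.8 in \cite{DP}). We know of two partial results. Collevecchio, Hamza and Nguyen \cite{CHN} proved that the speed exists for transient walks with jumps bounded from above. For one cookie with jumps in $\{-1,\dots,L\}$, they obtained positive speed under a tail condition stronger than $\delta>2$. Nguyen \cite{N} then established the criterion $\delta>2$ for jumps in $\{-L,\dots,-1,1\}$, by means of a multi-type branching process. Both results on positivity require bounded jumps and a walk that is skip-free in one direction.

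In this paper we work in the full setting of \cite{DP}. We prove that the speed exists, and that the conjectured criterion is correct if the backward jumps are square integrable. Nothing beyond integrability is asked of the forward jumps. We also show by counterexample that the second moment cannot be replaced by any lower one. The criterion is proved without branching processes. Seen from a new maximum, the past of the walk is a sequence of i.i.d.\ blocks, and the next excursion merges some of them into a block with the same law. This identity reduces the problem to martingale estimates for a single excursion.

\section{Main results}

Intervals of vertices are understood as subsets of $\Z$, and $x^\pm=\max(\pm x,0)$. For a probability measure $\nu$ on $\Z$, we write $E_\nu$ for the expectation when $W$ has law $\nu$, and $\langle\nu\rangle=E_\nu W$.

Fix $M\in\N$ and a probability measure $\mu$ on $\Z$. A \emph{stack} is a sequence of probability measures on $\Z$ whose terms of index larger than $M$ equal $\mu$. Its first $M$ terms are the \emph{cookies}. Each vertex $x$ carries a random stack $q_x=(q_{x,j})_{j\ge1}$. Given the stacks, let $(W_{x,j})$ be independent variables with laws $(q_{x,j})$, which we call \emph{instructions}. The walk is defined by $Y_0=0$ and
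\[
Y_{t+1}=Y_t+W_{Y_t,j},\qquad\text{where } j=\#\{s\le t: Y_s=Y_t\}.
\]
We write $\P$ for the joint law of stacks and instructions, and set $\delta=\sum_{j\le M}\E W_{0,j}$. The following hypotheses are Assumptions A--E of \cite{DP}. They are in force throughout.

\begin{assumption}\label{asm}\
\begin{itemize}
\item The stacks are i.i.d., and for $j\le M$ we have $\E|W_{0,j}|<\infty$ and $\langle q_{0,j}\rangle\ge0$ a.s.
\item $\langle\mu\rangle=0$, and the support of $\mu$ generates the group $\Z$ and lies in $[-B,B]$ for some $B\in\N$.
\item $q_{0,1}([1,\infty))>0$ a.s., and with positive probability $q_{0,j}((-\infty,0])>0$ for all $j\le M$.
\end{itemize}
\end{assumption}

By Theorem 1.6 in \cite{DP}, the walk a.s.\ visits every vertex infinitely often if $\delta\le1$, and $Y_t\to\infty$ a.s.\ if $\delta>1$. For $p\ge2$ we consider the condition
\begin{equation}\tag{$\mathrm M_p$}
\E\big[(W_{0,j}^-)^p\big]<\infty\quad\text{for all } j\le M .
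\end{equation}

\begin{thm}\label{th:main}
Under Assumption \ref{asm} there is a constant $v\in[0,\infty)$ such that $Y_t/t\to v$ a.s. If $(\mathrm M_2)$ holds, then
\[
v>0\quad\text{if and only if}\quad\delta>2 .
\]
\end{thm}

\begin{Ex}
Let $\mu$ be uniform on $\{-1,1\}$, and place at each vertex one cookie $q$ with $q(L)=1-\eps$ and $q(-1)=\eps>0$, of non-negative mean. The speed is positive exactly when $\eps<(L-2)/(L+1)$. For $L=15$ this reads $\eps<13/16$, while the range given in \cite{CHN} is $\eps<1/66$.
\end{Ex}

The next result shows that the exponent in $(\mathrm M_2)$ is optimal, and that no value of $\delta$ by itself guarantees positive speed.

\begin{thm}\label{th:counter}
There are deterministic stacks satisfying Assumption \ref{asm}, with $\mu$ uniform on $\{-1,1\}$, for which $v=0$ and either one of the following is prescribed.
\begin{itemize}
\item[i.] For a given $p\in[1,2)$: $M=3$, $\delta>2$ and $\E|W_{0,j}|^p<\infty$ for all $j$.
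\item[ii.] The total drift $\delta$ equals a given number larger than $2$.
\end{itemize}
\end{thm}

Our estimates also give Gaussian fluctuations in the range of $\delta$ found in \cite{KZ} for nearest-neighbour walks.

\begin{thm}\label{th:clt}
Suppose that $\delta>4$, that $(\mathrm M_4)$ holds and that $\E[W_{0,j}^2]<\infty$ for $j\le M$. Then $(Y_t-vt)/\sqrt t$ converges in law to a centred normal variable with positive variance.
\end{thm}

\begin{rmk}\
\begin{itemize}
\item[i.] The threshold can be understood as follows. A transient walk eats one unit of drift per vertex and leaves $\delta-1$ behind. To retreat from distance $k$ to distance $(1+a)k$ behind its maximum, it has to eat the drift $(\delta-1)ak$ lying in between. Optional stopping bounds the probability of this by roughly $1/(1+\delta a)$, while the time at stake grows by the factor $(1+a)^2$. The product is less than one for small $a$ precisely when $\delta>2$.
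\item[ii.] We do not determine the weakest moment condition for a given $\delta>2$, nor whether $(\mathrm M_2)$ can be dropped when $1<\delta\le2$.
\end{itemize}
\end{rmk}

For later use we fix an integer $L\ge B$ so large that
\begin{equation}\label{eq:L}
\sum_{j\le M}\E\big[|W_{0,j}|;\,|W_{0,j}|>L\big]<\tfrac14\qquad\text{and}\qquad\P(q_0\in\Scal)>0,
\end{equation}
where $\Scal$ is the set of stacks all of whose terms charge both $[-L,0]$ and $[0,L]$. This is possible by Assumption \ref{asm}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Existence of the speed}

We begin with the recurrent case. The proof compares walks that read the same instructions from different starting points, using loop erasure in the spirit of Wilson \cite{W}.

\begin{prop}\label{prop:rec}
If $\delta\le1$, then $Y_t/t\to0$ a.s.
\end{prop}
\begin{proof}
Let $Y^x$ be the walk that starts at $x$ and reads the same instructions as $Y$. Let $V_x(r)$ be its number of visits to $x$ before it leaves $[x-r,x+r]$. The sequence $(V_x(r))_x$ is stationary and ergodic, and $V_0(r)\uparrow\infty$ as $r\to\infty$ by recurrence. Given $H\in\N$, choose $r$ with $\P(V_0(r)<H)<1/(8L)$. Put $I_n=\{x:|x|<n/2\}$. By \eqref{eq:L} and the ergodic theorem, there is a.s.\ an $n_0>2r$ such that for $n\ge n_0$:
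\begin{itemize}
\item the absolute values of the instructions in $I_n$ that exceed $L$ add up to at most $n/4$;
\item at most $n/(8L)$ vertices $x\in I_n$ have $V_x(r)<H$.
\end{itemize}

Suppose that $Y_t=y$ with $|y|=n\ge n_0$. For $z\ne y$, let $u(z)$ be the number of departures from $z$ before time $t$. Set $x_0=0$, and $x_{i+1}=x_i+W_{x_i,u(x_i)}$ as long as $x_i\neq y$. The last visits to $x_0,x_1,\dots$ occur in increasing order, so these vertices are distinct and the sequence ends at $y$.

In the notation of Lemma \ref{lem:least} (see Appendix), we have $u\ge\one_{\{0\}}+\A_u$ on $\Z\setminus\{y\}$. Discarding the last instruction used at each of $x_0,\dots,x_{i-1}$ removes one departure from each of these vertices and one arrival at each of $x_1,\dots,x_i$. Hence $u_i=u-\one_{\{x_0,\dots,x_{i-1}\}}$ satisfies $u_i\ge\one_{\{x_i\}}+\A_{u_i}$ on $\Z\setminus\{y\}$. By that lemma, $Y^{x_i}$ visits $x_i$ at most $u(x_i)$ times before hitting $y$. In particular $u(x_i)\ge V_{x_i}(r)$ whenever $x_i\in I_n$.

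The path $(x_i)$ covers a distance of at least $n/2$ to leave $I_n$, so it contains at least $n/(4L)$ vertices of $I_n$. At least $n/(8L)$ of them satisfy $u(x_i)\ge H$, and therefore $t\ge Hn/(8L)$. Thus $\limsup|Y_t|/t\le 8L/H$, and $H$ is arbitrary.
\end{proof}

From here to the end of Section \ref{sec:duration} we assume that $\delta>1$. Then
\[
\alpha:=\P(Y_t\ge0\text{ for all }t)>0
\]
by Lemma \ref{lem:alpha} (see Appendix). We use regeneration times as in \cite{SZ} and \cite{CHN}. Call $t\ge0$ a \emph{record time} if $Y_s<Y_t$ for all $s<t$, and a \emph{regeneration time} if in addition $Y_s\ge Y_t$ for all $s\ge t$. At a record time $t$ the stacks on $[Y_t,\infty)$ are untouched, so given the past, $t$ is a regeneration time with probability $\alpha$. A failure is detected in finite time, and one can try again at the next record. Hence there are a.s.\ infinitely many regeneration times $\tau_1<\tau_2<\cdots$.

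A \emph{bridge} consists of an integer path $(y_0,\dots,y_t)$, $t\ge1$, with $0=y_0\le y_s<y_t$ for $s<t$, together with a stack for each vertex of $[0,y_t-1]$. Its \emph{length} is $\ell=y_t$ and its \emph{duration} is $\dur=t$. A time $0<u<t$ is a \emph{cut} if $y_s<y_u\le y_{s'}$ whenever $s<u\le s'\le t$. A \emph{block} is a bridge without cuts. As in Kesten's decomposition of self-avoiding walks \cite{K}, every bridge is a concatenation of blocks in a unique way.

Define a measure $\pi$ on blocks as follows: for each path, give the stacks their product law, weighted by the probability that a walk using these stacks follows the path. We write $\pi(f)=\int f\,d\pi$ and $\bar\ell=\pi(\ell)$.

\begin{prop}\label{prop:trans}
The measure $\pi$ is a probability measure. The pieces of the walk and of the environment between consecutive regeneration times are i.i.d.\ blocks with law $\pi$. Moreover $\bar\ell<\infty$, and $Y_t/t\to v:=\bar\ell/\pi(\dur)\in[0,\infty)$ a.s.
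\end{prop}
\begin{proof}
Different pieces use disjoint sets of stacks. Prescribing the piece up to $\tau_1$ and the next $n$ blocks amounts to prescribing a finite path with its stacks, and asking that the walk never go below its endpoint afterwards. The last requirement contributes the factor $\alpha$, whatever $n$ is. So each additional block $b$ multiplies the probability by $\pi(db)$. Since all $\tau_n$ are finite, the first two claims follow.

Let $\lambda_0=0<\lambda_1<\cdots$ be the record times. The proportion of regeneration times among the first $n$ of them has mean $\alpha$. By the strong law and bounded convergence, a block therefore contains $1/\alpha$ positive record times on average, and $Y_{\lambda_n}/n\to\alpha\bar\ell$. Each increase of the maximum is at most the jump that causes it. By \eqref{eq:L}, for large $n$,
\[
Y_{\lambda_n}\le Ln+\sum_{\inf Y\le x<Y_{\lambda_n}}\ \sum_{j\le M}W_{x,j}\one_{\{W_{x,j}>L\}}\le Ln+\tfrac12Y_{\lambda_n}.
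\]
Thus $\bar\ell\le2L/\alpha$. Finally $Y_{\tau_n}\le Y_t<Y_{\tau_{n+1}}$ for $\tau_n\le t<\tau_{n+1}$, and the strong law gives the speed.
\end{proof}

\section{The walk seen from a record}

We define a new probability measure $\bP$. Let $b_1,b_2,\dots$ be i.i.d.\ blocks with law $\pi$, and put $S_0=0$ and $S_m=\ell(b_1)+\dots+\ell(b_m)$. Place $b_m$ on $[-S_m,-S_{m-1}-1]$, and place independent stacks with the original law on $[0,\infty)$. We keep the notation $q_x$ for the full stack at $x$. Now remove the cookies eaten by the paths of the blocks, and start a walk $Y$ from $0$ in what is left. Set
\[
T=\inf\{t:Y_t>0\},\qquad K=\sup_{t<T}(-Y_t),\qquad N=\inf\{m\ge0:S_m\ge K\}.
\]
We call $(Y_t)_{t\le T}$ the \emph{excursion} and $K$ its \emph{depth}. For real $k\ge0$, let $\sigma_k=\inf\{t:Y_t<-k\}$. Let $\G_t$ be generated by all blocks, all stacks and $Y_0,\dots,Y_t$, and let $\nu_t$ be the law of $Y_{t+1}-Y_t$ given $\G_t$. A step is a \emph{cookie step} if it eats a cookie, and a \emph{$\mu$-step} otherwise.

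On $\{T<\infty\}$, concatenate the paths of $b_N,\dots,b_1$ and the excursion, attach the full stacks on $[-S_N,Y_T-1]$, and translate by $S_N$. Call the resulting bridge $b^*$.

\begin{prop}\label{prop:fixed}
Under $\bP$, the time $T$ is a.s.\ finite and $b^*$ is a block with law $\pi$.
\end{prop}
\begin{proof}
Split an arbitrary bridge at its last record time before the final time, and translate the splitting point to $0$. The first part is empty or a bridge, so it factors uniquely into $n\ge0$ blocks $b_n,\dots,b_1$. The second part is an excursion of depth $K\le S_n$. The only possible cuts of the whole bridge are at the positions $-S_i$ with $0\le i<n$, and there is a cut at $-S_i$ exactly when $K\le S_i$. So the bridge is a block if and only if $N=n$.

We thus have a bijection between blocks and the configurations consisting of $b_1,\dots,b_N$, a finite excursion and the stacks on $[0,Y_T-1]$. The $\pi$-weight of a block is the product of $\prod_{i\le N}\pi(db_i)$, the law of these stacks, and the probability of the excursion in the environment left by the $b_i$. This is the $\bP$-probability of the configuration. Hence $\bP(T<\infty,\,b^*\in\cdot\,)=\pi$, and $\pi$ has total mass one.
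\end{proof}

The sequence $(b_i)_{i>m}$ is independent of the family formed by $b_1,\dots,b_m$ and the walk stopped at $\sigma_{S_m}\wedge T$. Since $\{N\ge m\}=\{K>S_{m-1}\}$, we obtain Wald's identity
\begin{equation}\label{eq:wald}
\bE\sum_{m\le N}f(b_m)=\bE[N]\,\pi(f),\qquad f\ge0.
\end{equation}
Let $\rho(b)$ be the total drift of the cookies of the block $b$ that are not eaten by its path. Part iii below is a form of Zerner's observation that a transient walk eats one unit of drift per vertex (see \cite{Z}, and Lemma 6.1 in \cite{DP}). For nearest-neighbour walks, leftover environments were studied by Amir and Orenshtein \cite{AO}.

\begin{lem}\label{lem:basic}\
\begin{itemize}
\item[i.] We have $\bE N<1$, $\bE K<\infty$ and $\bE Y_T<\infty$. Moreover $v>0$ if and only if $\bE T<\infty$.
\item[ii.] For non-negative measurable functions $\chi$ and $f$,
\begin{align}
\bE\sum_{x=0}^K\chi(q_{-x})&\le(1+\bar\ell)\,\E\chi(q_0),\label{eq:site}\\
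\bE f(q_{-k},\dots,q_0)&\le\bar\ell\;\E f(q_{-k},\dots,q_0).\label{eq:density}
\end{align}
\item[iii.] $\pi(\rho)=(\delta-1)\bar\ell$.
\end{itemize}
\end{lem}
\begin{proof}
i. By construction,
\begin{equation}\label{eq:merge}
\ell(b^*)=Y_T+\sum_{m\le N}\ell(b_m),\qquad \dur(b^*)=T+\sum_{m\le N}\dur(b_m).
\end{equation}
The first identity gives $(1-\bE N)\bar\ell=\bE Y_T\ge1$. Hence $\bE N<1$, $\bE Y_T<\infty$ and $\bE K\le\bE S_N<\infty$. The second gives $\pi(\dur)\ge\bE T$ and $(1-\bE N)\pi(\dur\wedge n)\le\bE T$ for all $n$. So $\pi(\dur)$ is finite exactly when $\bE T$ is.

ii. Applying the strong law under $\P$, once to blocks and once to vertices, we get
\begin{equation}\label{eq:persite}
\pi\Big(\sum_{0\le x<\ell}\chi(q_x)\Big)=\bar\ell\;\E\chi(q_0).
\end{equation}
With \eqref{eq:wald} this yields \eqref{eq:site}. In \eqref{eq:density} we may integrate out $q_0$, which has the same law under both measures and is independent of the other stacks. Under $\P$, the sum of $f(q_{x-k},\dots,q_{x-1})$ over $x\in\{Y_{\tau_1},\dots,Y_{\tau_n}\}$ is at most the sum over $x\in[0,Y_{\tau_n}]$. Divide by $n$ and apply the ergodic theorem to both sums.

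iii. Let $d(b)$ be the drift eaten by the path of $b$. By \eqref{eq:persite}, $\pi(d)+\pi(\rho)=\delta\bar\ell$. The process $Y_{t\wedge T}-\sum_{s<t\wedge T}\langle\nu_s\rangle$ is a martingale, and $|Y_{t\wedge T}|\le K+Y_T$. By dominated and monotone convergence, $\bE\sum_{s<T}\langle\nu_s\rangle=\bE Y_T$. Since $d(b^*)=\sum_{s<T}\langle\nu_s\rangle+\sum_{m\le N}d(b_m)$, we find $(1-\bE N)\pi(d)=\bE Y_T=(1-\bE N)\bar\ell$. Thus $\pi(d)=\bar\ell$.
\end{proof}

\section{Depth of the excursion}

In this section we show that, under $(\mathrm M_p)$, the depth $K$ has a finite $p$-th moment if and only if $\delta>p$. The main obstacle is that a block may contain a long stretch with little drift left. We first bound such stretches in terms of $K$ itself.

For $h\in\N\cup\{\infty\}$, put $d_h(\nu)=(E_\nu[W\wedge h])^+$ and $\delta_h=\sum_{j\le M}\E d_h(q_{0,j})$. Fix $h$ and $\theta\in(0,\delta_h)$. For a set of vertices $I$, let $R(I)$ be the sum of $d_h$ over the cookies in $I$ that the paths of the blocks have left. The \emph{deficit} of a possibly empty interval $I$ is $\theta|I|-R(I)$. Let $\Delta(b)\ge0$ be the largest deficit of an interval in the block $b$.

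\begin{lem}\label{lem:deficit}
For each $p\ge1$ there is a constant $C$ such that for all $n>0$,
\[
\pi\big((\Delta\wedge n)^p\big)\le C\big(1+\bE(K\wedge n)^p\big).
\]
\end{lem}
\begin{proof}
The interval $[-S_N,-K-1]$ lies in $b_N$ and is not touched by the excursion. The stacks on $[1,Y_T-1]$ are full. Writing $\Delta'$ for the largest deficit of a subinterval of the latter, we get
\[
\Delta(b^*)\le\Delta(b_N)\one_{\{N\ge1\}}+\theta(K+1)+\Delta'.
\]
For $x\ge1$, the deficits of the intervals $[x,x+i-1]$, $i\ge0$, form a random walk independent of $Y_T$. Its steps are bounded from above and have negative mean, so its maximum has an exponential tail. Summing over $x<Y_T$ gives $\bE(\Delta')^p\le C\,\bE Y_T<\infty$. By Proposition \ref{prop:fixed}, \eqref{eq:wald} and Minkowski's inequality,
\[
\|\Delta\wedge n\|_{L^p(\pi)}\le(\bE N)^{1/p}\|\Delta\wedge n\|_{L^p(\pi)}+(1+\theta)\|K\wedge n\|_{L^p(\bP)}+C.
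\]
The claim follows because $\bE N<1$.
\end{proof}

We next control the errors caused by long jumps. For a cookie $\nu$ and $r\in\N$, let
\[
\chi_r(\nu)=\min\big\{E_\nu W^-,\ E_\nu[|W|;|W|>r]\big\}+\nu(|W|>r),
\]
and put $\chi_r(q_x)=\sum_{j\le M}\chi_r(q_{x,j})$. Then $\E\chi_r(q_0)\to0$ as $r\to\infty$, and $(\mathrm M_p)$ implies $\E\chi_r(q_0)^p<\infty$ by Jensen's inequality. Since $\langle\nu\rangle\ge0$, the negative part of $E_\nu[W\wedge r]$ is bounded both by $E_\nu W^-$ and by $E_\nu(W-r)^+$. Hence
\begin{equation}\label{eq:trunc}
E_\nu[W\wedge r]\ge d_r(\nu)-\chi_r(\nu).
\end{equation}
It follows that for $r\ge h$ and $u\in\Z$,
\begin{equation}\label{eq:onestep}
E_\nu(u-W)^+-u^+\le\chi_r(\nu)+r\one_{\{|u|\le r\}}-d_h(\nu)\one_{\{u>r\}}.
\end{equation}
Indeed, for $u>r$ the left side equals $-E_\nu[W\wedge u]$ and \eqref{eq:trunc} applies. For $u<-r$ it is at most $E_\nu[W^-;W^->r]\le\chi_r(\nu)$. For $|u|\le r$ it is at most $E_\nu W^-\le r+\chi_r(\nu)$.

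Given $p\ge2$, call a function $\negl\ge0$ \emph{negligible} if $\int_1^\infty k^{p-1}\negl(k)\,dk<\infty$.

\begin{lem}\label{lem:stop}
Assume $(\mathrm M_p)$, and let $h<\infty$ and $\gamma>0$. There is a negligible function $\negl$ such that for all large $k$, all stopping times $\sigma\le\tau\le\sigma_{2k}\wedge T$ and all $H\in\G_\sigma$,
\begin{equation}\label{eq:stop1}
\bE\Big[Y_\tau^-+\sum_{\sigma\le t<\tau}d_h(\nu_t);H\Big]\le\bE[Y_\sigma^-;H]+\gamma k\,\bP(H)+k\negl(k).
\end{equation}
If moreover the vertex $x$ is a.s.\ visited at most $M$ times during $[\sigma,\tau)$, then
\begin{equation}\label{eq:stop2}
\bE[(Y_\tau-x)^-;H]\le\bE[(Y_\sigma-x)^-;H]+\gamma k\,\bP(H)+k\negl(k).
\end{equation}
\end{lem}
\begin{proof}
Let $\phi(y)=y^-+g(y)$ be the function of Lemma \ref{lem:harm} (see Appendix). Put $\gamma'=\gamma/(4+8\|g\|_\infty)$, and choose $r\ge h$ with $\E\chi_r(q_0)<\gamma'$. Let $\Xi$ be the sum of $\chi_r(\nu_t)$ over the cookie steps before $\tau$. By Lemma \ref{lem:Gamma} (see Appendix), $\Xi\le2\gamma'k+\Gamma$, where $\bE\Gamma^p<\infty$. Thus
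\begin{equation}\label{eq:Xi}
\bE[\Xi;H]\le3\gamma'k\,\bP(H)+\bE[\Gamma;\Gamma>\gamma'k],
\end{equation}
and $k^{-1}\bE[\Gamma;\Gamma>\gamma'k]$ is negligible. Below, optional stopping is justified by $\bE K<\infty$, and $C_r$ does not depend on $k$, $x$, $\sigma$, $\tau$ or $H$.

Before $T$, a $\mu$-step does not change the conditional mean of $(B-Y_t)^+$. For cookie steps we use \eqref{eq:onestep} with $u=B-Y_t$. At most $M(r+1)$ of them have $u\le r$. So the conditional mean increments of $(B-Y_t)^++\sum_{s<t}d_h(\nu_s)$ during $[\sigma,\tau)$ add up to at most $\Xi+C_r$. As $y^-\le(B-y)^+\le y^-+B$, \eqref{eq:stop1} follows from \eqref{eq:Xi}.

Now consider $\phi(Y_t-x)$. A $\mu$-step changes its conditional mean only if it is made from $x$, so these steps contribute at most a constant in total. For a cookie step from $x+y$ we use \eqref{eq:onestep} with $u=-y$, together with
\[
|E_\nu g(y+W)-g(y)|\le2\|g\|_\infty\chi_r(\nu)+\max_{|w|\le r}|g(y+w)-g(y)|.
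\]
The last term is summable over $y\in\Z$, and each vertex has at most $M$ cookies. Hence the conditional mean increments add up to at most $(1+2\|g\|_\infty)\Xi+C_r$. Since $g$ is bounded, \eqref{eq:stop2} follows from \eqref{eq:Xi}.
\end{proof}

\begin{prop}\label{prop:upper}
Let $p\ge2$. If $(\mathrm M_p)$ holds and $\delta>p$, then $\bE K^p<\infty$.
\end{prop}
\begin{proof}
Fix $\theta\in(p-1,\delta-1)$. By Lemma \ref{lem:basic}.iii and monotone convergence, we can fix $h<\infty$ such that
\begin{equation}\label{eq:h}
\pi\big(R([0,\ell-1])\big)>\theta\bar\ell .
\end{equation}
Then $\theta<\delta_h$ by \eqref{eq:persite}, so Lemma \ref{lem:deficit} applies. Since $1+\theta>p$, we can also fix $a\in(0,1)$ with
\begin{equation}\label{eq:a}
(1+a)^p<1+a+\theta a.
\end{equation}
Let $\eps\in(0,a/2)$, and put $F(k)=\bP(K>k)$ and $G(k)=\pi(\Delta>k)$. In this proof $k$ is a large real number, the constants $C$ do not depend on $\eps$ or $k$, and $\negl$ is a negligible function that may depend on all parameters. Set
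\[
\sigma=\sigma_k\wedge T,\qquad\tau=\sigma_{(1+a)k}\wedge T,\qquad J=\{x\in\Z:(1+\eps)k<-x\le(1+a-\eps)k\},
\]
and define the events
\[
H=\big\{K>k,\ Y_\sigma\ge-(1+\eps)k,\ R(J)\ge\theta|J|-2\eps k\big\}\in\G_\sigma,\qquad H'=H\cap\{K>(1+a)k\}.
\]

\emph{Step 1: on $H'$ most cookies of $J$ are eaten.} Let $U$ be the number of vertices of $J$ visited fewer than $M$ times during $[\sigma,\tau)$. For $x\in J$, apply \eqref{eq:stop2} with $\gamma=\eps^2$, stopping at the earlier of $\tau$ and the $M$-th visit to $x$. We have $(Y_\sigma-x)^-=0$ on $H$, and $(Y_\tau-x)^-\ge\eps k$ on $H'$. So the probability that $H'$ occurs and $x$ is counted in $U$ is at most $\eps F(k)+\negl(k)$. Since $|J|\le k$,
\[
\bE[U;H']\le\eps kF(k)+k\negl(k).
\]

\emph{Step 2: the probability of $H'$.} The walk does not visit $J$ before $\sigma$, and $R(\{x\})\le Mh$ for every $x$. Therefore, on $H'$,
\[
Y_\tau^-+\sum_{\sigma\le t<\tau}d_h(\nu_t)\ge(1+a)k+\theta|J|-2\eps k-MhU.
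\]
By \eqref{eq:stop1} with $\gamma=\eps$ and Step 1,
\begin{equation}\label{eq:good}
(1+a+\theta a-C\eps)\,\bP(H')\le(1+C\eps)F(k)+\negl(k).
\end{equation}

\emph{Step 3: the probability of $\{K>k\}\setminus H$.} The event $Y_\sigma<-(1+\eps)k$ requires a cookie step smaller than $-\eps k$. By \eqref{eq:site} it has probability at most $(1+\bar\ell)\sum_{j\le M}\P(W_{0,j}<-\eps k)$, which is negligible.

Define $m(k)$ by $S_{m(k)-1}\le k<S_{m(k)}$. The interval $J$ splits into a part inside $b_{m(k)}$ and a part $J'$ contained in the $k$ vertices to the left of that block. By \eqref{eq:h} and the strong law, $R([-n,-1])/n$ converges a.s.\ to a limit larger than $\theta$. So the largest deficit of an interval in $[-k,-1]$ is $o(k)$ a.s. The event $\{K>k,\,m(k)=m\}$ is independent of $(b_i)_{i>m}$. It follows that for large $k$,
\[
\bP(K>k,\ J'\text{ has deficit larger than }\eps k)\le\eps F(k).
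\]

It remains to treat the event that $K>k$ and $\Delta(b_{m(k)})>\eps k$. Since $K>k$ implies $N\ge m(k)$, for any $m_0$ its probability is at most
\[
\sum_{m\le m_0}\bP\big(K>k,\ \Delta(b_m)>\eps k\big)+G(\eps k)\sum_{m>m_0}\bP(N\ge m).
\]
Given $\zeta>0$, choose $m_0$ so that the last sum is less than $\zeta$. For $m\le m_0$, apply \eqref{eq:stop1} between the times $0$ and $\sigma_k\wedge T$, with the event $\{\Delta(b_m)>\eps k\}\in\G_0$ and with $\gamma=\zeta/m_0$. This bounds the first sum by $\zeta G(\eps k)+\negl(k)$. Altogether,
\begin{equation}\label{eq:bad}
\bP(\{K>k\}\setminus H)\le\eps F(k)+2\zeta G(\eps k)+\negl(k).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:a}, \eqref{eq:good} and \eqref{eq:bad}, we can fix $\eps$ and $\kappa<(1+a)^{-p}$ such that for every $\zeta>0$ and all sufficiently large $k$,
\[
F((1+a)k)\le\kappa F(k)+2\zeta G(\eps k)+\negl(k).
\]
Multiply by $pk^{p-1}$ and integrate up to $n$. With $I(n)=\bE(K\wedge n)^p<\infty$, Lemma \ref{lem:deficit} gives
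\[
(1+a)^{-p}I(n)\le\kappa I(n)+C\zeta\eps^{-p}\big(1+I(n)\big)+C_{\eps,\zeta},
\]
where $C$ does not depend on $\zeta$ and neither constant depends on $n$. For $\zeta$ small enough this shows that $I(n)$ is bounded.
\end{proof}

The converse bound includes the critical exponent.

\begin{prop}\label{prop:lower}
If $\bE K^2<\infty$, then $\bE K^\delta=\infty$. In particular $\delta>2$.
\end{prop}
\begin{proof}
Take $h=\infty$ and $\theta=\delta-1$. Write $\ell_m=\ell(b_m)$, $\rho_m=\rho(b_m)$ and $s_m=1+S_{m-1}\ge m$. We first show that a.s.
\begin{equation}\label{eq:log}
\sup_{n\ge1}\Big(\sum_{m\le n}\frac{\rho_m}{s_m}-\theta\log s_n\Big)<\infty.
\end{equation}
If $X_m\ge0$ are i.i.d.\ and integrable, then a.s.\ $X_m\le m$ eventually, and $\sum_m\bE(X_m\wedge m)^2/m^2<\infty$. Hence
\begin{equation}\label{eq:squares}
\sum_m(\ell_m^2+\rho_m^2)/s_m^2<\infty\quad\text{a.s.}
\end{equation}
The variables $\xi_m=\rho_m-\theta\ell_m$ are centred by Lemma \ref{lem:basic}.iii. Their negative parts are at most $\Delta(b_m)$, and so are square integrable by Lemma \ref{lem:deficit}. Thus $\xi_m'=\xi_m\wedge m$ satisfies $\bE\xi_m'\le0$ and $\sum_m\bE(\xi_m')^2/m^2<\infty$, and $\xi'_m=\xi_m$ eventually. The martingale $\sum_{m\le n}(\xi_m'-\bE\xi_m')/s_m$ is bounded in $L^2$, so $\sum_{m\le n}\xi_m/s_m$ is a.s.\ bounded from above. Moreover $\ell_m/s_m\le\log(s_{m+1}/s_m)+(\ell_m/s_m)^2$, and $s_{n+1}/s_n\to1$ by \eqref{eq:squares}. This proves \eqref{eq:log}.

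Let $O\in\G_0$ be the event that $q_0$ and all stacks of $b_1,\dots,b_{m_0}$ lie in $\Scal$, and that $\rho_m\le m/2$ for all $m>m_0$. A single positive step is the path of a block. By Assumption \ref{asm} and \eqref{eq:L},
\begin{equation}\label{eq:soft}
\pi(\text{all stacks lie in }\Scal)\ge\sum_{w\ge1}\E[q_{0,1}(w);q_0\in\Scal]\,\P(q_0\in\Scal)^{w-1}>0.
\end{equation}
Since $\rho$ is integrable, we can fix $m_0$ with $\bP(O)>0$.

We now condition on $\G_0$ and work on $O$, allowing constants to depend on the environment. For $t<T$ put
\[
\beta_t=\min\Big\{1,\frac{E_{\nu_t}(1-Y_t-W)^+}{1-Y_t}\Big\}\ge\max\Big\{1-\frac{\langle\nu_t\rangle}{1-Y_t},\ \nu_t(W\le0)\Big\}.
\]
For a $\mu$-step, $\beta_t=1$. For the finitely many cookies in $[-S_{m_0},0]$, it is bounded away from zero. For a cookie of $b_m$ with $m>m_0$, we have $\beta_t\ge1-\langle\nu_t\rangle/s_m\ge1/2$. We use $-\log(1-u)\le u+u^2$ for $0\le u\le1/2$, together with \eqref{eq:log}, \eqref{eq:squares} and the fact that $s_N\le K$ if $N\ge1$. This gives
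\[
\prod_{t<T}\beta_t^{-1}\le C\exp\Big(\sum_{m\le N}\frac{\rho_m}{s_m}\Big)\le C(1+K)^{\delta-1}.
\]
Consequently $Z_t=(1-Y_{t\wedge T})^+\prod_{s<t\wedge T}\beta_s^{-1}$ is bounded by $C(1+K)^\delta$. If $\bE[K^\delta\,|\,\G_0]$ were finite, the definition of $\beta_t$ would make $Z$ a uniformly integrable submartingale. This is impossible, since $Z_0=1$ and $Z_T=0$. So $\bE[K^\delta\,|\,\G_0]=\infty$ a.s.\ on $O$.
\end{proof}

\section{Duration of the excursion}\label{sec:duration}

We now compare $T$ with $K^2$.

\begin{prop}\label{prop:TK}\
\begin{itemize}
\item[i.] If $(\mathrm M_2)$ holds and $\bE T<\infty$, then $\bE K^2<\infty$.
\item[ii.] Let $p\in\{2,4\}$. If $(\mathrm M_p)$ holds and $\bE K^p<\infty$, then $\bE T^{p/2}<\infty$.
\end{itemize}
\end{prop}
\begin{proof}
Write $w_t=Y_{t+1}-Y_t$.

i. Choose $r\ge B$ with $\E\chi_r(q_0)<1/2$, and consider the martingale
\[
X_t=\sum_{s<t\wedge T}\big(w_s\wedge r-E_{\nu_s}[W\wedge r]\big).
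\]
By \eqref{eq:site}, $\bE X_t^2\le r^2\bE T+(1+\bar\ell)\sum_{j\le M}\E(W_{0,j}^-)^2$. So $\sup_t|X_t|\in L^2$ by Doob's inequality. By \eqref{eq:trunc} and Lemma \ref{lem:Gamma}, for $t<T$,
\[
Y_t\ge X_t-\sum_{x=0}^K\chi_r(q_{-x})\ge X_t-K/2-\Gamma,
\]
where $\Gamma\in L^2$. Taking $t$ with $Y_t=-K$ gives $K\le2\sup_t|X_t|+2\Gamma$.

ii. Let $Z_t=(Y_t\wedge B)-\min_{s\le t}Y_s$. Then $0\le Z_t\le K+B$ for $t\le T$, and
\[
Z_{t+1}=\big(Z_t+w_t\wedge(B-Y_t)\big)^+\qquad\text{for }t<T.
\]
For a $\mu$-step this gives $Z_{t+1}^2-Z_t^2\ge2Z_tw_t+(w_t^+)^2$, and the right side has conditional mean $c_0:=E_\mu(W^+)^2>0$. For a cookie step it gives $Z_{t+1}^2-Z_t^2\ge-2Z_tw_t^-$. Hence the non-negative process
\[
V_t=Z_t^2+\sum_{s<t,\ \text{cookie step}}\big(2Z_sE_{\nu_s}W^-+c_0\big)
\]
has conditional mean increments at least $c_0$ before $T$. Apply Lemma \ref{lem:Gamma} to $\chi(q_x)=\sum_{j\le M}E_{q_{x,j}}W^-$. It shows that $\sup_{t\le T}V_t\le V^*:=C(1+K+\Gamma)^2$, and $V^*\in L^{p/2}$. By optional stopping,
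\[
c_0\,\bE(T-t)^+\le\bE[V^*;T>t]\qquad\text{for all }t\ge0.
\]
For $p=2$, take $t=0$. For $p=4$, sum over $t<n$ to get $\frac{c_0}2\bE(T\wedge n)^2\le\bE[V^*(T\wedge n)]$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The speed exists by Propositions \ref{prop:rec} and \ref{prop:trans}, and it vanishes if $\delta\le1$. Let $\delta>1$ and assume $(\mathrm M_2)$. By Lemma \ref{lem:basic}.i and Proposition \ref{prop:TK}, $v>0$ if and only if $\bE K^2<\infty$. By Propositions \ref{prop:upper} and \ref{prop:lower}, this holds if and only if $\delta>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Propositions \ref{prop:upper} and \ref{prop:TK} give $K\in L^4$ and $T\in L^2$. Also $N\le K$, and $\bE Y_T^2\le B^2+(1+\bar\ell)\sum_{j\le M}\E W_{0,j}^2$ by \eqref{eq:site}. Let $f$ be $\ell$ or $\dur$, and put $f_n=f\wedge n$. We know that $\pi(f)<\infty$. By \eqref{eq:merge},
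\[
f_n(b^*)\le\sum_{m\ge1}\one_{\{N\ge m\}}\big(f_n(b_m)-\pi(f_n)\big)+N\pi(f)+Y_T+T.
\]
The terms of the series are orthogonal, so $\|f_n\|_{L^2(\pi)}\le(\bE N)^{1/2}\|f_n\|_{L^2(\pi)}+C$. Thus $\ell,\dur\in L^2(\pi)$. Under $\P$, the difference $Y_t-vt$ is then, up to an error that is a.s.\ $o(\sqrt t)$, the sum of the centred i.i.d.\ variables $\ell-v\dur$ over the blocks completed by time $t$. Anscombe's theorem gives the normal limit, with variance $\pi((\ell-v\dur)^2)/\pi(\dur)$.

If this variance were zero, \eqref{eq:merge} would give $Y_T=vT$, $\bP$-a.s. Fix an integer $n>L/v$. By \eqref{eq:soft}, with positive probability all stacks on $[-nL,0]$ lie in $\Scal$. The walk can then take $n$ steps in $[-L,0]$, followed by steps in $[0,L]$ of which all $\mu$-steps are positive. Such an excursion has $n<T<\infty$ and $Y_T\le L$, a contradiction.
\end{proof}

\section{Heavy backward jumps}

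In this section $\mu$ is uniform on $\{-1,1\}$, and every vertex carries the same cookies $\bar q_1,\dots,\bar q_M$. The cookies $\bar q_2,\dots,\bar q_M$ are supported on $\{-1,1\}$ and have means in $[0,1)$. For some $s\in(1,2)$, the first cookie is given by
\[
\bar q_1(1)=1-\eps,\qquad\bar q_1((-\infty,-k])=\eps k^{-s}\quad(k\ge1).
\]
By the choice of $\eps>0$ we can give $\bar q_1$ any mean in $[0,1)$. Assumption \ref{asm} then holds, and the jumps have finite moments of all orders less than $s$.

The idea is that $m$ overlapping backward jumps force $m$ extra crossings of a long interval, which cancels the effect of $m$ cookies there. We make this precise with the recursion for edge crossings used in \cite{BS1}. Fix $m\in[1,M]$. Let $Y'$ be the nearest-neighbour walk with cookies $\bar q_{m+1},\dots,\bar q_M$, and let $V_k$ be its number of right steps from $[0,k-1]$ before it hits $k$.

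\begin{prop}\label{prop:slow}
If $\P(V_k\ge k^\beta)\to1$ for some $\beta>1+m(s-1)$, then $v=0$.
\end{prop}
\begin{proof}
Fix $\gamma$ with $1+m(s-1)<\gamma<\beta$, and let $n=\lfloor k^\gamma\rfloor$. A given interval of $k$ vertices contains at least $m$ vertices $y$ with $W_{y,1}\le-2k$ with probability at least $ck^{-m(s-1)}$. Disjoint intervals are independent. So with probability tending to one there is such an interval $[z,z+k-1]\subset[k,n-1]$. Take the leftmost one. Then $z$ depends only on the first instructions, and is independent of all others.

Let $T_n$ be the hitting time of $n$, and let $U_x$ be the number of right steps from $x$ before $T_n$. The walk is skip-free to the right. Hence for $0\le x<n$ it uses $W_{x,1}$ before $T_n$, and $U_x-1$ is the number of jumps from $[x+1,\infty)$ to $(-\infty,x]$ before $T_n$. For $z-k\le x<z$, these include the $m$ long jumps found above.

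Let $\Phi_x(u)$ be the number of terms $-1$ that precede the $u$-th term $+1$ in $(W_{x,j})_{j>m}$. At least $U_x-m$ right steps from $x$ use instructions of index larger than $m$. Therefore
\[
U_{z-1}-m\ge1,\qquad U_x-m\ge1+\Phi_{x+1}(U_{x+1}-m)\quad\text{for }z-k\le x<z-1.
\]
Now run the walk with instructions $(W_{x,m+j})_{x\in\Z,\,j\ge1}$ from $z-k$ until it hits $z$. Its numbers of right steps satisfy $U'_{z-1}=1$ and $U'_x=1+\Phi_{x+1}(U'_{x+1})$ in the same range. As each $\Phi_x$ is non-decreasing, $U_x-m\ge U_x'$ by induction. So $T_n\ge\sum_{x=z-k}^{z-1}U'_x$, and given $z$ this sum has the law of $V_k$.

Thus $T_n\ge k^\beta$ with probability tending to one, and $k^\beta/n\to\infty$. If $v$ were positive, we would have $T_n/n\to1/v$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
The time that $Y'$ spends in $[1,k-1]$ before hitting $k$ is at most $2V_k$.

i. Choose $s\in(p,2)$ and $\delta'\in(1,2/s)$. Let $M=3$, $m=1$, $\langle\bar q_2\rangle=\langle\bar q_3\rangle=\delta'/2$ and $\langle\bar q_1\rangle>2-\delta'$. Then $\delta>2$. The walk $Y'$ has total drift $\delta'\in(1,2)$, so it spends a finite time in $(-\infty,0]$. By Theorem 1.1 in \cite{BS2}, $t^{-\delta'/2}\max_{i\le t}Y'_i$ converges in law to a finite random variable. Hence $\P(V_k\ge k^\beta)\to1$ for every $\beta<2/\delta'$. Apply Proposition \ref{prop:slow} with $\beta\in(s,2/\delta')$.

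ii. Take an integer $M>\delta$ and $s<1+1/M$, give every cookie the mean $\delta/M$, and let $m=M$. Then $Y'$ is a simple symmetric random walk. Let $\beta<2$. By Kolmogorov's inequality, the time it needs to leave $[1,k-1]$ from $\lfloor k/2\rfloor$ exceeds $2k^\beta$ with probability tending to one. Apply Proposition \ref{prop:slow} with $\beta\in(1+M(s-1),2)$.
\end{proof}

\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

The first lemma is a version of the least action principle for abelian systems (see for example \cite{FLP}).

\begin{lem}\label{lem:least}
Let $V\subset\Z$ and $u,\eta:V\to\Z_+$, and put
\[
\A_u(z)=\#\{(x,j):x\in V,\ 1\le j\le u(x),\ x+W_{x,j}=z\}.
\]
Suppose that $u\ge\eta+\A_u$ on $V$. Consider a finite or infinite path that follows the instructions. Suppose that for each $z\in V$ it starts at $z$, or jumps to $z$ from outside $V$, at most $\eta(z)$ times in total. Then it visits each $z\in V$ at most $u(z)$ times.
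\end{lem}
\begin{proof}
Otherwise, consider the first time that some $z\in V$ receives its $(u(z)+1)$-th visit. All instructions used so far in $V$ are among those counted by $u$. Hence $u(z)+1\le\eta(z)+\A_u(z)$, a contradiction.
\end{proof}

The next fact is due to Davis and Peterson (it is quoted in \cite{CHN} as Lemma 5.6 of \cite{DP}). We include a proof for completeness.

\begin{lem}\label{lem:alpha}
If $\delta>1$, then $\alpha=\P(Y_t\ge0\text{ for all }t)>0$.
\end{lem}
\begin{proof}
Let $\widetilde Y$ start from $-1$, use the instructions $W_{x,j}$ on $\Z_+$, and make independent $\mu$-steps from negative vertices. Suppose first that $\P(\inf\widetilde Y\ge-m)>0$ for some $m$, which we may take larger than $2L$.

Any two vertices of $I=[-m,-1]$ are joined by $\mu$-steps within $I$. To see this, write their difference as a sum of elements of the support of $\mu$, and use positive terms in the left half of $I$ and negative terms in the right half until only one sign remains. With positive probability all stacks in $I$ lie in $\Scal$. In that case each step can be conditioned to stay in $I$, and the walk so conditioned visits every vertex of $I$ infinitely often. So with positive probability the original walk, started at $-m$, eats all cookies of $I$ and reaches $-1$ without leaving $I$. From then on it moves like $\widetilde Y$ as long as it stays in $[-m,\infty)$. Hence $\alpha>0$.

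It remains to exclude that $\inf\widetilde Y=-\infty$ a.s. In that case $\widetilde Y$ visits $[-B,-1]$, and hence every vertex, infinitely often. For a finitely supported $\eta:\Z_+\to\Z_+$, let $E_\eta$ be the event that some finitely supported $u$ satisfies $u\ge\eta+\A_u$ on $V=\Z_+$.

There are infinitely many times at which $\widetilde Y$ is negative and has eaten all cookies between $0$ and the largest point of the support of $\eta$. At such a time, release $\eta(z)$ further walkers from each $z$, one after another, and let them follow unused instructions until they leave $\Z_+$. With conditional probability at least $c(\eta)>0$ all their steps are negative. The total numbers of departures, including those of $\widetilde Y$, then show that $E_\eta$ occurs. The path of $\widetilde Y$ determines all instructions on $\Z_+$, so L\'evy's zero--one law gives $\P(E_\eta)=1$.

Thus a.s.\ $E_\eta$ occurs for all $\eta$ simultaneously. Since $Y_t\to\infty$, the walk $Y$ enters $\Z_+$ finitely many times. Let $\eta$ count its entry points, including the starting point. By Lemma \ref{lem:least}, $Y$ spends a finite time in $\Z_+$, a contradiction.
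\end{proof}

The following function is a one-sided form of the classical potential kernel of $\mu$.

\begin{lem}\label{lem:harm}
There is a function $\phi(y)=y^-+g(y)$ on $\Z$ such that $\sum_y|g(y+1)-g(y)|<\infty$ and $E_\mu\phi(y+W)=\phi(y)$ for all $y\ne0$.
\end{lem}
\begin{proof}
By Assumption \ref{asm}, the Laurent polynomial $E_\mu z^W-1$ has a zero of order two at $z=1$ and no other zero on the unit circle. Write it as $(z-2+z^{-1})P(z)$. Near the unit circle, $P(1)/P(z)=\sum_{n\in\Z}c_nz^n$, where the $c_n$ are real, decay exponentially and sum to one. Put $\phi(y)=\sum_nc_n(y+n)^-$. Then $g(y+1)-g(y)=\one_{\{y<0\}}-\sum_{n<-y}c_n$ decays exponentially in $|y|$. Replacing $z$ by the shift operator, we see that $E_\mu\phi(y+W)-\phi(y)$ is $P(1)$ times the second difference of $y^-$, which vanishes for $y\neq0$.
\end{proof}

\begin{lem}\label{lem:Gamma}
Let $\delta>1$ and $p\ge2$. Let $\chi\ge0$ be a function of a stack with $\E\chi(q_0)^p<\infty$, and let $\gamma>\E\chi(q_0)$. There is a random variable $\Gamma\ge0$ with $\bE\Gamma^p<\infty$ such that
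\[
\Xi_k:=\sum_{x=0}^{k\wedge K}\chi(q_{-x})\le\gamma k+\Gamma\qquad\text{for all }k\in\Z_+.
\]
\end{lem}
\begin{proof}
Put $u=(\gamma-\E\chi(q_0))/2$ and $\beta=u/(p+2)$, and let
\[
\Xi'_k=\sum_{x=0}^k\chi(q_{-x})\one_{\{\chi(q_{-x})\le\beta k\}}\le\beta k(k+1).
\]
By Bennett's inequality \cite{B}, a sum of independent variables with values between $0$ and $b$, and total variance at most $V$, exceeds its mean by $s$ with probability at most $(eV/(bs))^{s/b}$. Take $b=\beta k$, $s=uk$ and $V=O(k)$, and use \eqref{eq:density}. This gives $\bP(\Xi_k'>\gamma k)=O(k^{-p-2})$. We bound the terms larger than $\beta k$ by \eqref{eq:site}, and obtain
\[
\bE(\Xi_k-\gamma k)^+\le Ck^{-p}+(1+\bar\ell)\,\E[\chi(q_0);\chi(q_0)>\beta k].
\]
Hence $\Sigma=\sum_{k\ge1}k^{p-2}(\Xi_k-\gamma k)^+$ has finite mean.

Let $\Gamma=\max_{k\ge0}(\Xi_k-\gamma k)$, attained at some $k_0\le K$. Since $\Xi_k$ is non-decreasing, $\Xi_k-\gamma k\ge\Gamma/2$ for $k_0\le k\le k_0+\Gamma/(2\gamma)$. So $\Sigma\ge c\,\Gamma^p$ on $\{\Gamma\ge2\gamma\}$, which proves the lemma.
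\end{proof}

\end{document}
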